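\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{tikz}
\usetikzlibrary{shapes.misc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newenvironment{definition}[1][Definition]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}

\renewcommand{\qedsymbol}{$\dashv$}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\NSP}{\mathrm{NSP}}
\newcommand{\cNSP}{\mathrm{cNSP}}
\newcommand{\Coll}{\mathrm{Coll}}

\begin{document}
\title{Tree Properties and Narrow Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lambie-Hanson derived SCH from a narrow system property that holds in all previously known models of the strong tree property. It has been open whether the strong tree property implies this principle. We show that it does not. We force a coherent $\omega$-covering matrix for which Viale's covering property fails, and we prove that threading it adds no branches to thin lists. Relative to large cardinals, it follows that the narrow system property can fail at $\aleph_2$, or at the successor of a singular cardinal, while the super tree property holds there, and that it can fail at $\aleph_{\omega+1}$ while the tree property holds there.
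\end{abstract}

\maketitle

\section{Introduction}

A large cardinal satisfies many compactness principles at once. When these principles are transferred to accessible cardinals they may come apart, and one would like to know which of them is responsible for a given effect of the large cardinal. For example, the Singular Cardinals Hypothesis holds above a strongly compact cardinal, and the strong tree property characterizes strong compactness among inaccessible cardinals. It is a well-known problem whether the strong tree property at an accessible cardinal $\kappa$, or even the super tree property of \cite{weiss}, implies SCH above $\kappa$.

Narrow systems were introduced by Magidor and Shelah \cite{ms} in order to obtain the tree property at successors of singular cardinals. In \cite{narrow}, Lambie-Hanson studied the assertion $\NSP(\kappa)$ that every narrow system of height $\kappa$ has a cofinal branch. He showed that it is refuted by certain square principles and that $\NSP(\aleph_{\omega+1})$ does not imply the tree property at $\aleph_{\omega+1}$. In \cite{revisited} he introduced a two-cardinal version, $\cNSP$, proved that $\cNSP$ at $\kappa$ implies SCH above $\kappa$, and observed that it holds in all known models of the strong tree property. The problem above would therefore be solved if the strong tree property implied $\cNSP$. Whether it does is recorded as open in Adkisson's recent note \cite{adkisson}. To our knowledge, there was not even a model in which a cardinal $\kappa$ has the ordinary tree property and $\NSP(\kappa)$ fails.

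We show that these implications fail, already for systems of countable width. Over a model of PFA we force the failure of $\NSP(\omega_2)$ and of $\cNSP$ at $\omega_2$ while keeping the super tree property at $\omega_2$ (Theorem \ref{omega2}). We do the same at the successor of a singular cardinal (Theorem \ref{others}), and we obtain the tree property at $\aleph_{\omega+1}$ together with the failure of $\NSP(\aleph_{\omega+1})$ (Theorem \ref{alephomega}). In each model, Viale's covering property \cite{viale} fails as well. These results do not decide the problem about SCH, but they show that it cannot be solved by deriving either of these two principles from a tree property.

The plan of the proof comes from Lambie-Hanson's paper \cite{covering}, which builds on \cite{cfm}. One adds a covering matrix by initial segments, threads it so that the two-step iteration is highly closed, and uses a splitting argument to pull branches back. Related posets for indexed squares and subadditive colorings appear in \cite{narrow} and \cite{knaster}. The new point is that we keep the coherence of the matrices that \cite{covering} derives from square sequences, but do not ask that their entries be closed. There is then a sequence of coarser and coarser threading forcings. The finest of them becomes closed over each of the others, while no new set is added by all of them. We construct the matrix in Section 2, prove the resulting branch lemma in Section 3, and apply it in Section 4.

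Undefined notation is as in \cite{jech}. We write $\mathcal{P}_\kappa \nu$ for the set of subsets of $\nu$ of size less than $\kappa$, and $j[X]$ for the pointwise image of $X$ under $j$. A poset is $\lambda$-closed if every decreasing sequence of length less than $\lambda$ has a lower bound, and $\lambda$-directed closure is defined analogously. Throughout, $\lambda \geq \omega_2$ is a regular cardinal.

\section{Coherent Covering Matrices}

\begin{definition}
$\mathcal{D} = \{D(n,\beta) \mid n<\omega,\ \beta<\lambda\}$ is an {\em $\omega$-covering matrix for $\lambda$} if:
\begin{enumerate}
\item for each $\beta<\lambda$, the sets $D(n,\beta)$ increase with $n$ and have union $\beta$;
\item whenever $\beta<\gamma<\lambda$ and $n<\omega$, there is $m<\omega$ with $D(n,\beta)\subseteq D(m,\gamma)$.
\end{enumerate}
$\mathcal{D}$ is {\em coherent} if $D(n,\alpha) = D(n,\beta)\cap\alpha$ whenever $\alpha\in D(n,\beta)$. It is {\em closed} if each $D(n,\beta)$ contains every ordinal below $\beta$ that is the supremum of a nonempty countable subset of $D(n,\beta)$.

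$\CP(\mathcal{D})$ asserts that there is an unbounded $A\subseteq\lambda$ such that each countable subset of $A$ is contained in some entry of $\mathcal{D}$.
\end{definition}

Clause (2) follows from clause (1) and coherence. Given a coherent matrix, we write $\alpha<_n\beta$ for $\alpha\in D(n,\beta)$, and we let $D^+(n,\beta) = D(n,\beta)\cup\{\beta\}$. Coherence says precisely that each $<_n$ is a tree order. These orders increase with $n$, and any two distinct ordinals are comparable in all but finitely many of them. An {\em $n$-chain} is a set linearly ordered by $<_n$. Coherent matrices correspond to the subadditive colorings of \cite{knaster}, by letting $c(\alpha,\beta)$ be the least $n$ with $\alpha<_n\beta$.

\begin{proposition}
\label{chains}
If $\mathcal{D}$ is coherent, then $\CP(\mathcal{D})$ holds if and only if, for some $n$, there is an $n$-chain that is unbounded in $\lambda$.
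\end{proposition}

\begin{proof}
If $A$ is an unbounded $n$-chain, then a countable subset of $A$ is contained in $D(n,\beta)$ for any $\beta\in A$ above it. Conversely, let $A$ witness $\CP(\mathcal{D})$. If, for every $n$, there were a countable $X_n\subseteq A$ contained in no $D(n,\beta)$, then $\bigcup_n X_n$ would be contained in no entry. So there is $n$ such that every countable subset of $A$, and in particular every pair, is contained in some $D(n,\beta)$. Then $A$ is an $n$-chain.
\end{proof}

We next recall the two kinds of narrow system, from \cite{ms}, \cite{narrow} and \cite{revisited}.

\begin{definition}
A {\em system of height $\lambda$} consists of an unbounded $I\subseteq\lambda$, a cardinal $\theta$, and a set $\mathcal{R}$ of strict partial orders on $I\times\theta$ such that:
\begin{enumerate}
\item if $R\in\mathcal{R}$ and $(\alpha,\zeta) \mathrel{R} (\beta,\xi)$, then $\alpha<\beta$;
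\item for each $R\in\mathcal{R}$, the $R$-predecessors of any point are linearly ordered by $R$;
\item for all $\alpha<\beta$ in $I$, there are $\zeta,\xi<\theta$ and $R\in\mathcal{R}$ with $(\alpha,\zeta)\mathrel{R}(\beta,\xi)$.
\end{enumerate}
The system is {\em narrow} if $\max(\theta,|\mathcal{R}|)^+<\lambda$. A {\em branch} is a chain in one of the orders, and it is {\em cofinal} if it meets unboundedly many of the levels $\{\alpha\}\times\theta$. $\NSP(\lambda)$ asserts that every narrow system of height $\lambda$ has a cofinal branch.
\end{definition}

\begin{definition}
Let $\kappa$ be regular and let $\nu\geq\kappa$. A {\em concrete $\mathcal{P}_\kappa\nu$-system} is a sequence $\langle S_x\mid x\in A\rangle$ such that:
\begin{enumerate}
\item $A$ is cofinal in $\mathcal{P}_\kappa\nu$, and each $S_x$ is a nonempty family of subsets of $x$;
\item for all $x\subseteq y$ in $A$, there is $t\in S_y$ with $t\cap x\in S_x$.
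\end{enumerate}
It is {\em narrow} if $(\sup_{x\in A}|S_x|)^+<\kappa$. A {\em cofinal branch} is a set $b\subseteq\nu$ such that $\{x\in A\mid b\cap x\in S_x\}$ is cofinal in $\mathcal{P}_\kappa\nu$. $\cNSP(\kappa,\nu)$ asserts that every narrow concrete $\mathcal{P}_\kappa\nu$-system has a cofinal branch, and $\cNSP$ holds at $\kappa$ if $\cNSP(\kappa,\nu)$ holds for all $\nu\geq\kappa$.
\end{definition}

The link between these principles and subadditive colorings is known from \cite{narrow} and \cite{revisited}. We need it in the following form.

\begin{proposition}
\label{systems}
Suppose $\mathcal{D}$ is a coherent $\omega$-covering matrix for $\lambda$ and $\CP(\mathcal{D})$ fails. Then $\NSP(\lambda)$ fails, and $\cNSP(\kappa,\lambda)$ fails for every regular $\kappa$ with $\omega_2\leq\kappa\leq\lambda$.
\end{proposition}

\begin{proof}
The orders $<_n$ form a narrow system with $I=\lambda$ and $\theta=1$. It has no cofinal branch, by Proposition \ref{chains}.

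Next, let $A$ be the set of $x\in\mathcal{P}_\kappa\lambda$ whose order type has cofinality $\omega_1$. This set is cofinal in $\mathcal{P}_\kappa\lambda$. For $x\in A$, the set $D(n,\sup x)\cap x$ is cofinal in $x$ for all sufficiently large $n$. Let $S_x$ consist of those sets of this form that are cofinal in $x$. If $x\subseteq y$ are in $A$ and $n$ is large enough, then $\sup x\leq_n\sup y$ and $t=D(n,\sup y)\cap y\in S_y$, while $t\cap x = D(n,\sup x)\cap x\in S_x$. We thus have a narrow concrete system. A cofinal branch $b$ would be unbounded in $\lambda$, and each countable subset of $b$ would be contained in a member of some $S_x$, hence in an entry of $\mathcal{D}$. So $b$ would witness $\CP(\mathcal{D})$.
\end{proof}

The matrices obtained from square sequences in \cite{covering} are both coherent and closed. The following observation, which is essentially known (see \cite{knaster}), shows that such matrices are of no use for our purpose.

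\begin{proposition}
\label{closed}
If $\lambda$ has the tree property, then $\CP(\mathcal{D})$ holds for every closed, coherent $\omega$-covering matrix $\mathcal{D}$ for $\lambda$.
\end{proposition}

\begin{proof}
Let $U$ be the tree, ordered by coordinatewise restriction, whose $\alpha^{\mathrm{th}}$ level is
\[ \{\langle D(n,\beta)\cap\alpha\mid n<\omega\rangle \mid \alpha\leq\beta<\lambda\}. \]
A cofinal branch through $U$ yields $n$-chains $B_n$ with $\bigcup_n B_n=\lambda$, one of which must be unbounded. So it suffices to show that the levels of $U$ have size less than $\lambda$.

Each node on level $\alpha$ agrees with $\langle D(n,\alpha)\mid n<\omega\rangle$ in all but finitely many coordinates. It is therefore enough to count, for fixed $n$, the nonempty sets $Z=D(n,\beta)\cap\alpha$ with $\beta>\alpha$. Let $\sigma=\sup Z$. If $\sigma\in D(n,\beta)$, then $Z$ is $D(n,\sigma)$ or $D^+(n,\sigma)$. Otherwise $\sigma$ has uncountable cofinality and $Z$ is an $\omega$-closed unbounded subset of $\sigma$. Two such sets have unboundedly many common points $\xi<\sigma$, and both agree with $D(n,\xi)$ below each such $\xi$, so they are equal. Thus, each $\sigma\leq\alpha$ accounts for at most three sets $Z$.
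\end{proof}

We now add a coherent matrix with no requirement of closure. Let $\mathbb{Q}=\mathbb{Q}(\lambda)$ consist of all $q=\{D^q(n,\beta)\mid n<\omega,\ \beta\leq\beta^q\}$ such that:
\begin{itemize}
\item $\beta^q<\lambda$;
\item for each $\beta\leq\beta^q$, the sets $D^q(n,\beta)$ increase with $n$ and have union $\beta$;
\item if $\alpha\in D^q(n,\beta)$, then $D^q(n,\alpha)=D^q(n,\beta)\cap\alpha$.
\end{itemize}
$\mathbb{Q}$ is ordered by end-extension. We omit the superscript on $D$ when the condition is clear, and we use $<_n$ and $D^+$ as before. Note that the last requirement holds at $\beta$ exactly when each $D(n,\beta)$ is an $n$-chain that is closed downward under $<_n$.

\begin{lemma}
\label{extend}
Let $q\in\mathbb{Q}$, $\eta\leq\beta^q$, and $n,k<\omega$, and let $X\subseteq D^+(n,\eta)$ be a $0$-chain. Then there is $p\leq q$ with $\beta^p=\beta^q+1$ such that
\[ X\subseteq D(0,\beta^p), \qquad \eta\in D(n,\beta^p), \qquad D(k,\beta^p)\subseteq\eta+1. \]
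\end{lemma}

\begin{proof}
Fix $m>n,k$ such that $\eta\leq_m\beta^q$, and let
\[ D(i,\beta^q+1)=\begin{cases}
\bigcup_{\xi\in X}D^+(i,\xi) & \text{if } i<n,\\
D^+(i,\eta) & \text{if } n\leq i<m,\\
D^+(i,\beta^q) & \text{if } m\leq i.
\end{cases} \]
These sets increase with $i$, since $D^+(n,\xi)\subseteq D^+(n,\eta)$ for $\xi\in X$ and $D^+(m,\eta)\subseteq D^+(m,\beta^q)$. Their union is $\beta^q+1$, and the $i^{\mathrm{th}}$ of them is the $<_i$-downward closure of an $i$-chain. So we have defined a condition, and the three requirements can be read off from the definition.
\end{proof}

For $n<\omega$, let $\mathbb{S}_n$ have the same conditions as $\mathbb{Q}$, where now $p\preceq_n q$ if and only if $p$ end-extends $q$ and $\beta^q\leq_n\beta^p$.

\begin{proposition}
\label{directed}
$\mathbb{S}_n$ is $\lambda$-directed closed.
\end{proposition}

\begin{proof}
Two conditions with a common extension $p$ in $\mathbb{S}_n$ are initial segments of $p$ whose top points lie in the $n$-chain $D^+(n,\beta^p)$. Hence a directed set $F$ is linearly ordered. Suppose that $0<|F|<\lambda$ and $F$ has no strongest element. Let $\delta=\sup\{\beta^q\mid q\in F\}$, and extend the union of $F$ by
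\[ D(i,\delta)=\begin{cases}
\emptyset & \text{if } i<n,\\
\bigcup_{q\in F}D(i,\beta^q) & \text{if } i\geq n.
\end{cases} \]
These sets increase with $i$ and have union $\delta$. For $i\geq n$, the set $D(i,\delta)$ is the $<_i$-downward closure of the $i$-chain $\{\beta^q\mid q\in F\}$. We thus obtain a lower bound for $F$ with top point $\delta$.
\end{proof}

By Lemma \ref{extend} and Proposition \ref{directed}, every condition has extensions with arbitrarily large top point. Therefore, a $\mathbb{Q}$-generic filter $G$ yields a coherent $\omega$-covering matrix for $\lambda$, which we call $\mathcal{D}$. In $V[G]$, let $\mathbb{T}_n$ be the tree $(\lambda,<_n)$, regarded as a forcing poset in which higher nodes are stronger.

\begin{proposition}
\label{dense}
The map $q\mapsto(q,\beta^q)$ is an isomorphism of $\mathbb{S}_n$ with a dense subset of $\mathbb{Q}*\dot{\mathbb{T}}_n$. Hence neither $\mathbb{Q}$ nor $\mathbb{T}_n$ adds a sequence of ordinals of length less than $\lambda$. Moreover, in $V[G]$, any intersection of fewer than $\lambda$ dense open subsets of $\mathbb{T}_n$ is dense.
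\end{proposition}

\begin{proof}
The map preserves the order in both directions. Given $(q,\dot{\eta})$, we may extend $q$ so that it decides $\dot{\eta}$ to be some $\eta\leq\beta^q$. Lemma \ref{extend} then gives $p\leq q$ with $\eta<_n\beta^p$. This proves density, and the second assertion follows by Proposition \ref{directed}.

For the last assertion, let $\rho<\lambda$ and let $\langle\dot{E}_\xi\mid\xi<\rho\rangle$ be names for dense open sets. Below any condition, we can build a $\preceq_n$-decreasing sequence $\langle q_\xi\mid\xi\leq\rho\rangle$ such that $q_{\xi+1}\Vdash``\beta^{q_{\xi+1}}\in\dot{E}_\xi"$. Then $q_\rho$ forces that $\beta^{q_\rho}$ lies in every $\dot{E}_\xi$.
\end{proof}

The next lemma is where the lack of closure is used. It says that a bounded $0$-chain can be continued inside any $n$-chain that covers it.

\begin{lemma}
\label{amalgamate}
In $V[G]$, if $X\subseteq D^+(n,\eta)$ is a $0$-chain, then there are arbitrarily large $\gamma<\lambda$ such that $\eta<_n\gamma$ and $X\subseteq D(0,\gamma)$.
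\end{lemma}

\begin{proof}
$X$ is in $V$, by Proposition \ref{dense}. The conclusion follows from Lemma \ref{extend} and genericity.
\end{proof}

\begin{lemma}
\label{fails}
In $V[G]$, every unbounded $A\subseteq\lambda$ has a countable subset that is not contained in the closure of any entry of $\mathcal{D}$. In particular, $\CP(\mathcal{D})$ fails.
\end{lemma}

\begin{proof}
Suppose that $q_0$ forces $\dot{A}$ to be unbounded in $\lambda$. We define $q_k$ and $\alpha_k$ by recursion on $k<\omega$, writing $\beta_k$ for $\beta^{q_k}$. Given $q_k$, find $p\leq q_k$ and $\alpha_k$ such that $\beta_k<\alpha_k\leq\beta^p$ and $p\Vdash``\alpha_k\in\dot{A}"$. Apply Lemma \ref{extend} to $p$, with $\eta=\beta_k$ and $n=0$, to obtain $q_{k+1}\leq p$ such that
\[ q_{k+1}\preceq_0 q_k \quad\text{and}\quad D(k,\beta_{k+1})\subseteq\beta_k+1. \]
Let $q$ be a lower bound for these conditions in $\mathbb{S}_0$ with top point $\delta=\sup_k\beta_k$. Since $D(k,\delta)\cap\beta_{k+1}=D(k,\beta_{k+1})$, the ordinal $\alpha_k$ is not in the closure of $D(k,\delta)$.

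Now suppose that $q\in G$ and that $\{\alpha_k\mid k<\omega\}$ is contained in the closure of $D(n,\gamma)$. Then $\gamma\geq\delta$, so there is $k\geq n$ with $\delta\leq_k\gamma$. It follows that $D(n,\gamma)\cap\delta\subseteq D(k,\delta)$, so $\alpha_k$ is in the closure of $D(k,\delta)$. This is a contradiction.
\end{proof}

\section{Thin Lists}

We recall the two-cardinal tree properties, as formulated in \cite{weiss}.

\begin{definition}
Let $\kappa$ be regular and uncountable, and let $\nu\geq\kappa$. A {\em $\mathcal{P}_\kappa\nu$-list} is a sequence $\langle d_x\mid x\in\mathcal{P}_\kappa\nu\rangle$ with each $d_x\subseteq x$. For $x\in\mathcal{P}_\kappa\nu$, let $\mathrm{Lev}(x)=\{d_z\cap x\mid x\subseteq z\in\mathcal{P}_\kappa\nu\}$.
\begin{enumerate}
\item The list is {\em thin} if $|\mathrm{Lev}(x)|<\kappa$ for club many $x$.
\item A set $b\subseteq\nu$ is a {\em cofinal branch} if $b\cap x\in\mathrm{Lev}(x)$ for all $x$. It is an {\em ineffable branch} if $b\cap x=d_x$ for stationarily many $x$.
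\item $\kappa$ has the {\em strong} (respectively, {\em super}) {\em tree property} if, for all $\nu\geq\kappa$, every thin $\mathcal{P}_\kappa\nu$-list has a cofinal (respectively, ineffable) branch.
\end{enumerate}
\end{definition}

Every ineffable branch is cofinal. The following is our main lemma. Its final step is Silver's splitting argument, in the form that Unger \cite{unger} used to accommodate a second forcing. The poset $\mathbb{P}$ is needed only for $\aleph_{\omega+1}$ and may be taken to be trivial on a first reading.

\begin{lemma}
\label{branch}
Let $\kappa\leq\lambda$ be a regular, uncountable cardinal that is not strongly inaccessible, and let $\mathbb{P}$ be a poset of size less than $\kappa$. Let $G$ be $\mathbb{Q}$-generic over $V$, and let $K\times H$ be $\mathbb{P}\times\mathbb{T}_0$-generic over $V[G]$. In $V[G][K]$, let $\langle\mathcal{L}_y\mid y\in\mathcal{P}_\kappa\nu\rangle$ be a sequence of sets, each of size less than $\kappa$. If $b\in V[G][K][H]$ is a subset of $\nu$ such that $b\cap y\in\mathcal{L}_y$ for all these $y$, then $b\in V[G][K]$.
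\end{lemma}

\begin{proof}
Work in $W=V[G]$. Suppose toward a contradiction that $(p_0,\alpha_0)\in\mathbb{P}\times\mathbb{T}_0$ forces that $\dot{b}$, together with a $\mathbb{P}$-name for the sequence of sets $\mathcal{L}_y$, is a counterexample.

For $p\in\mathbb{P}$, $u,v<\lambda$, and $\zeta<\nu$, say that $p$ {\em splits $u$ and $v$ at $\zeta$} if $(p,u)$ and $(p,v)$ decide the statement $``\zeta\in\dot{b}"$ in opposite ways. Say that $p$ {\em splits} $u$ and $v$ if it does so at some $\zeta$. Splitting persists when $p$ is strengthened and when $u$ and $v$ are moved up in $<_0$. Call $(p,\alpha)$ {\em $n$-idle} if there are no $p'\leq p$ and $u,v\geq_0\alpha$ such that $u\leq_n v$ and $p'$ splits $u$ and $v$. Every extension of an $n$-idle condition is $n$-idle.

\begin{claim}
\label{active}
There are $n<\omega$ and $(p^*,\alpha^*)\leq(p_0,\alpha_0)$ such that no extension of $(p^*,\alpha^*)$ is $n$-idle.
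\end{claim}

\begin{proof}
Suppose not. For $n<\omega$ and $p\leq p_0$, let $E_{n,p}$ be the set of $\alpha\geq_0\alpha_0$ such that $(p',\alpha)$ is $n$-idle for some $p'\leq p$. Each of these sets is dense open in $\mathbb{T}_0$ above $\alpha_0$. By Proposition \ref{dense}, some $\alpha$ lies in all of them.

Since $\dot{b}$ is forced not to lie in the extension by $\mathbb{P}$, in that extension $\alpha$ does not decide all of the statements $``\zeta\in\dot{b}"$. So there are $p\leq p_0$ and $u,v\geq_0\alpha$ such that $p$ splits $u$ and $v$. We may assume that $u<v$. Choose $n$ with $u<_n v$, and then choose $p'\leq p$ such that $(p',\alpha)$ is $n$-idle. As $p'$ splits $u$ and $v$, this is a contradiction.
\end{proof}

Fix $n$, $p^*$, and $\alpha^*$ as in the claim. Let $L$ be $\mathbb{T}_n$-generic over $W$ with $\alpha^*\in L$. Thus $L$ is an unbounded $n$-chain that is closed downward under $<_n$. We now work in $W[L]$, although splitting always refers to the forcing relation of $W$. By Proposition \ref{dense}, $W[L]$ has the same sequences of ordinals of length less than $\lambda$ as $V$. In particular, $\kappa$ and $\lambda$ are still regular and $\kappa$ is not strongly inaccessible.

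\begin{claim}
\label{generic}
Let $X\subseteq L$ be a $0$-chain of size less than $\lambda$. Let $E\in W$ be such that, for every $\gamma$ with $X\subseteq D(0,\gamma)$, there is $\gamma'\in E$ with $\gamma\leq_0\gamma'$. Then there is $\gamma'\in L\cap E$ with $X\subseteq D(0,\gamma')$.
\end{claim}

\begin{proof}
We have $X\in W$. Fix $\eta\in L$ above $X$, so that $X\subseteq D(n,\eta)$. Given any $\eta'\geq_n\eta$, Lemma \ref{amalgamate} provides $\gamma>_n\eta'$ with $X\subseteq D(0,\gamma)$. Take $\gamma'\in E$ with $\gamma\leq_0\gamma'$. Then $\gamma'>_n\eta'$ and $X\subseteq D(0,\gamma')$. So the set of $\gamma'\in E$ with $X\subseteq D(0,\gamma')$ is dense in $\mathbb{T}_n$ above $\eta$, and $L$ meets it.
\end{proof}

Let $R=\{\alpha\in L\mid\alpha^*\leq_0\alpha\}$. Taking $E=\lambda$ in Claim \ref{generic}, we see that every $0$-chain in $R$ of size less than $\lambda$ has a $\leq_0$-upper bound in $R$.

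\begin{claim}
\label{pair}
For all $u,v\in R$ and $p\leq p^*$, there are $u',v'\in R$ and $p'\leq p$ such that $u\leq_0u'$, $v\leq_0v'$, and $p'$ splits $u'$ and $v'$.
\end{claim}

\begin{proof}
Let $E$ be the set of $u_1<\lambda$ for which there are $u_0$ and $p_1\leq p$ such that $u\leq_0u_0\leq_nu_1$ and $p_1$ splits $u_0$ and $u_1$. If $\gamma>_0u$, then $(p,\gamma)$ is not $n$-idle, so $E$ has an element $\geq_0\gamma$. By Claim \ref{generic} with $X=\{u\}$, there is $u_1\in L\cap E$ with $u<_0u_1$. Let $u_0$ and $p_1$ be witnesses, and suppose that the splitting occurs at $\zeta$. Since $u_0\leq_nu_1$, we also have $u_0\in L$. Hence $u_0,u_1\in R$.

Apply Claim \ref{generic} again, with $X=\{v\}$, to find $v'\in R$ and $p'\leq p_1$ such that $v<_0v'$ and $(p',v')$ decides $``\zeta\in\dot{b}"$. One of $(p',u_0)$ and $(p',u_1)$ decides this statement in the opposite way. Let $u'$ be the corresponding $u_i$.
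\end{proof}

\begin{claim}
\label{split}
For every $\alpha\in R$, there are $u,v\in R$ and $y\in\mathcal{P}_\kappa\nu$ such that $\alpha\leq_0u,v$ and such that the conditions that split $u$ and $v$ at a point of $y$ are dense below $p^*$.
\end{claim}

\begin{proof}
Enumerate the conditions below $p^*$ in a sequence of length less than $\kappa$. Starting from the pair $(\alpha,\alpha)$, apply Claim \ref{pair} to each of these conditions in turn. At limit stages, and at the end, take $\leq_0$-upper bounds in $R$ in both coordinates. Let $(u,v)$ be the final pair, and let $y$ collect the points at which the splittings occurred.
\end{proof}

Let $\mu$ be the least cardinal with $2^\mu\geq\kappa$. Then $\mu<\kappa$ and, since $\kappa$ is regular, $|{}^{<\mu}2|<\kappa$. By recursion on the length of $s\in{}^{\leq\mu}2$, choose $\alpha_s\in R$ as follows. Let $\alpha_{\langle\rangle}=\alpha^*$. Given $\alpha_s$ with $s\in{}^{<\mu}2$, obtain $\alpha_{s^\frown\langle0\rangle}$, $\alpha_{s^\frown\langle1\rangle}$, and a set $y_s$ by applying Claim \ref{split} to $\alpha_s$. If $s$ has limit length, let $\alpha_s$ be a $\leq_0$-upper bound in $R$ for the ordinals chosen along $s$. The set $y=\bigcup\{y_s\mid s\in{}^{<\mu}2\}$ has size less than $\kappa$, so $y\in W$.

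Finally, let $K'$ be $\mathbb{P}$-generic over $W[L]$ with $p^*\in K'$, and use $K'$ to interpret the name for $\mathcal{L}_y$. Let $f\in{}^\mu2\cap W$. Over $W[K']$, the condition $\alpha_f\in\mathbb{T}_0$ forces that $\dot{b}\cap y\in\mathcal{L}_y$. So we can choose $z_f\in\mathcal{L}_y$ such that some extension of $\alpha_f$ forces $\dot{b}\cap y=z_f$.

Suppose that $f\neq g$, and let $s$ be their longest common initial segment. Some member of $K'$ splits $\alpha_{s^\frown\langle0\rangle}$ and $\alpha_{s^\frown\langle1\rangle}$ at a point of $y_s$, and $z_f$ and $z_g$ differ at this point. Thus, in $W[L][K']$, the map $f\mapsto z_f$ injects ${}^\mu2\cap W$ into $\mathcal{L}_y$. But $\kappa$ is a cardinal in this model, because $|\mathbb{P}|<\kappa$, and $|\mathcal{L}_y|<\kappa\leq(2^\mu)^W$. This is a contradiction.
\end{proof}

\begin{corollary}
\label{trees}
With $\kappa$, $G$, $K$, and $H$ as in Lemma \ref{branch}, forcing with $\mathbb{T}_0$ over $V[G][K]$ adds no new cofinal branch to any $\kappa$-tree or thin $\mathcal{P}_\kappa\nu$-list of $V[G][K]$.
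\end{corollary}

\begin{proof}
Let $U$ be a $\kappa$-tree, with underlying set $\kappa$. For $y\in\mathcal{P}_\kappa\kappa$, choose a level of $U$ above all members of $y$, and let $\mathcal{L}_y$ consist of the sets $\{s\in y\mid s<_Ut\}$ for $t$ on that level. For a thin list and $y\in\mathcal{P}_\kappa\nu$, choose $x\supseteq y$ with $|\mathrm{Lev}(x)|<\kappa$, and let $\mathcal{L}_y=\{d\cap y\mid d\in\mathrm{Lev}(x)\}$. In both cases, Lemma \ref{branch} applies to every cofinal branch.
\end{proof}

\begin{theorem}
\label{preserve}
Let $\kappa\leq\lambda$ be a regular, uncountable cardinal that is not strongly inaccessible. Suppose that the $\lambda$-directed closed poset $\mathbb{S}_0$ forces that $\kappa$ has the tree property (respectively, the strong or the super tree property). Then, in the extension by $\mathbb{Q}(\lambda)$, $\kappa$ has the same property, and there is a coherent $\omega$-covering matrix $\mathcal{D}$ for $\lambda$ such that $\CP(\mathcal{D})$ fails.
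\end{theorem}

\begin{proof}
Let $G*H$ be $\mathbb{Q}*\dot{\mathbb{T}}_0$-generic over $V$. Lemma \ref{fails} provides the matrix in $V[G]$. By Proposition \ref{dense}, $V[G*H]$ is an extension by $\mathbb{S}_0$, and it has the same sequences of ordinals of length less than $\kappa$ as $V[G]$. Hence $\mathcal{P}_\kappa\nu$ is the same in the two models, and clubs, thin lists, and $\kappa$-trees of $V[G]$ remain such in $V[G*H]$.

Given a $\kappa$-tree or a thin list in $V[G]$, take a branch of the required kind in $V[G*H]$. By Corollary \ref{trees}, with $\mathbb{P}$ trivial, this branch is in $V[G]$. If it is ineffable in $V[G*H]$, then it is ineffable in $V[G]$, since stationarity is downward absolute between these models.
\end{proof}

The hypothesis that $\kappa$ is not strongly inaccessible cannot be removed. If $\lambda$ is strongly inaccessible, then the tree $U$ in the proof of Proposition \ref{closed} is a $\lambda$-tree whether or not $\mathcal{D}$ is closed.

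\section{Tree Properties}

We first treat $\omega_2$, where we can start from any model of PFA.

\begin{theorem}
\label{omega2}
Assume PFA, and let $\lambda\geq\omega_2$ be regular. In the extension by $\mathbb{Q}(\lambda)$:
\begin{enumerate}
\item $\omega_2$ has the super tree property;
\item there is a coherent $\omega$-covering matrix $\mathcal{D}$ for $\lambda$ such that $\CP(\mathcal{D})$ fails;
\item $\NSP(\lambda)$ and $\cNSP(\omega_2,\lambda)$ fail.
\end{enumerate}
\end{theorem}

\begin{proof}
PFA is preserved by $\omega_2$-closed forcing \cite{ky}, and it implies the super tree property at $\omega_2$ \cite{vw}. So $\mathbb{S}_0$ forces the super tree property at $\omega_2$. Now apply Theorem \ref{preserve} and Proposition \ref{systems}.
\end{proof}

Consider this model with $\lambda=\omega_2$. Replacing each entry $D(n,\beta)$ by its closure in $\beta$ gives a closed $\omega$-covering matrix, and $\CP$ fails for it by Lemma \ref{fails}. Thus, neither closure nor coherence can be omitted from Proposition \ref{closed}. That proposition also shows that, in this model, $\CP$ holds for every matrix for $\omega_2$ that has both properties.

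Theorem \ref{preserve} applies equally well at larger cardinals.

\begin{theorem}
\label{others}
\begin{enumerate}
\item Suppose that $\theta^{<\theta}=\theta$ is infinite and there is a supercompact cardinal above $\theta$. Then there is a forcing extension, preserving all cardinals $\leq\theta^+$, in which $\theta^{++}$ has the tree property and $\NSP(\theta^{++})$ fails.
\item Suppose that $\mu$ is the supremum of an increasing $\omega$-sequence of supercompact cardinals. Then there is a forcing extension in which $\mu$ is a singular strong limit cardinal, $\mu^+$ has the super tree property, and both $\NSP(\mu^+)$ and $\cNSP(\mu^+,\mu^+)$ fail.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), Honzik and Stejskalov\'{a} \cite{hs} give an extension preserving cardinals $\leq\theta^+$ in which $\theta^{++}$ has the tree property, indestructibly under $\theta^{++}$-directed closed forcing. (For $\theta=\omega$, see also \cite{unger}.) Force with $\mathbb{Q}(\theta^{++})$ over this model.

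For (2), use \cite{laver} to make each cardinal $\kappa_n$ in the sequence indestructibly supercompact under $\kappa_n$-directed closed forcing, and let $\lambda=\mu^+$. Then all of the $\kappa_n$ are supercompact after forcing with $\mathbb{S}_0$. By a theorem of Hachtman and Sinapova \cite{hachtman}, the successor of the supremum of $\omega$ supercompact cardinals has the super tree property. Force with $\mathbb{Q}(\lambda)$.

In both cases, the conclusion follows from Theorem \ref{preserve} and Proposition \ref{systems}.
\end{proof}

At $\aleph_{\omega+1}$, we add the matrix before the last collapse, and this is the reason for the poset $\mathbb{P}$ in Lemma \ref{branch}. The next two lemmas are the standard steps toward the tree property at $\aleph_{\omega+1}$, which originate in \cite{ms}, \cite{sinapova}, and \cite{neeman}. We include their proofs, following \cite{narrow} and \cite{hm}, because we apply them after an additional closed forcing. We use two known facts. The first is due to Magidor \cite{magidor}, and the second to Sinapova \cite{sinapova} (see also \cite{neeman} and \cite{narrow}).

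\begin{fact}
\label{absorb}
Let $\tau<\kappa<\kappa'$, with $\tau$ regular and $\kappa,\kappa'$ inaccessible. Let $\dot{\mathbb{R}}$ be a $\Coll(\tau,<\kappa)$-name for a $\tau$-closed poset of size less than $\kappa'$. Then the inclusion of $\Coll(\tau,<\kappa)$ in $\Coll(\tau,<\kappa')$ extends to a complete embedding of $\Coll(\tau,<\kappa)*\dot{\mathbb{R}}$ whose quotient is $\tau$-closed.
\end{fact}

\begin{fact}
\label{full}
Let $\lambda$ be the successor of a singular cardinal of countable cofinality. Let $\mathcal{S}$ be a system of height $\lambda$ whose levels and whose set of orders have size at most $\theta$, where $\theta$ is infinite and $\theta^{++}<\lambda$. Suppose that a $\theta^{++}$-closed forcing adds a family of at most $\theta$ branches that together meet every level of $\mathcal{S}$. Then $\mathcal{S}$ has a cofinal branch in the ground model.
\end{fact}

\begin{lemma}
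\label{nsp}
Let $\langle\kappa_n\mid n<\omega\rangle$ be an increasing sequence of supercompact cardinals, with $\kappa_0$ indestructibly supercompact, and let $\lambda=(\sup_n\kappa_n)^+$. Let $\mathbb{M}$ be the full support iteration of the posets $\Coll(\kappa_n,<\kappa_{n+1})$, and let $\dot{\mathbb{S}}$ be an $\mathbb{M}$-name for a $\lambda$-directed closed poset. In the extension by $\mathbb{M}*\dot{\mathbb{S}}$, $\kappa_0$ is supercompact, $\lambda=\kappa_0^{+\omega+1}$, and $\NSP(\lambda)$ holds.
\end{lemma}

\begin{proof}
The forcing is $\kappa_0$-directed closed, so $\kappa_0$ remains supercompact. It is standard that $\mathbb{M}$ preserves $\lambda$ and forces $\kappa_n=\kappa_0^{+n}$.

In the final model, let $\mathcal{S}$ be a narrow system on $I\times\theta_0$ with set of orders $\mathcal{R}$, and let $\theta=\max(\theta_0,|\mathcal{R}|,\omega)$. Fix $n$ with $\theta^{++}\leq\kappa_n$. In the extension $V'$ by the first $n$ steps of $\mathbb{M}$, the cardinal $\kappa_{n+1}$ is supercompact. The remaining forcing has the form $\Coll(\kappa_n,<\kappa_{n+1})*\dot{\mathbb{R}}$, where $\dot{\mathbb{R}}$ is forced to be $\kappa_{n+1}$-directed closed. Let $j:V'\rightarrow M$ witness that $\kappa_{n+1}$ is $\chi$-supercompact for a sufficiently large $\chi$.

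By Fact \ref{absorb}, after a $\kappa_n$-closed forcing over the final model we can lift $j$ through $\Coll(\kappa_n,<\kappa_{n+1})$, with the $\mathbb{R}$-generic filter belonging to the target model. The pointwise image of that filter is then a directed subset of $j(\mathbb{R})$ in the target model, of size less than $j(\kappa_{n+1})$, so it has a lower bound. Forcing with $j(\mathbb{R})$ below this bound, we lift $j$ to the whole final model. This last forcing is also $\kappa_n$-closed, since the target model is closed under sequences of length less than $\kappa_n$.

We have $\mathrm{crit}(j)>\theta$ and $\sup j[\lambda]<j(\lambda)$. Fix $\delta\in j(I)$ above $\sup j[\lambda]$. For $\xi<\theta_0$ and $R\in\mathcal{R}$, the set
\[ \{(\alpha,\zeta)\in I\times\theta_0\mid(j(\alpha),\zeta)\mathrel{j(R)}(\delta,\xi)\} \]
is a branch through $\mathcal{S}$. These branches together meet every level, because $j(\mathcal{S})$ is a system. By Fact \ref{full}, $\mathcal{S}$ has a cofinal branch in the final model.
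\end{proof}

\begin{lemma}
\label{rho}
Suppose that $\kappa$ is supercompact, $\lambda=\kappa^{+\omega+1}$, and $\NSP(\lambda)$ holds. For an infinite cardinal $\rho<\kappa$, let
\[ \mathbb{L}_\rho=\Coll(\omega,\rho^{+\omega})\times\Coll(\rho^{+\omega+1},<\kappa). \]
Then, for some $\rho$, some condition in $\mathbb{L}_\rho$ forces that $\lambda$ has the tree property.
\end{lemma}

\begin{proof}
Suppose not, and let $\mu=\kappa^{+\omega}$. For each $\rho$, fix an $\mathbb{L}_\rho$-name $\dot{U}_\rho$ for a $\lambda$-Aronszajn tree. We may assume that its $\alpha^{\mathrm{th}}$ level is forced to be $\{\alpha\}\times\mu$. Let $j:V\rightarrow M$ witness that $\kappa$ is $\lambda$-supercompact, and let $\delta=\sup j[\lambda]<j(\lambda)$. The $\kappa^{\mathrm{th}}$ entry of $j(\langle\dot{U}_\rho\rangle_\rho)$ is a name $\dot{U}$ for the poset $\Coll(\omega,\mu)\times\Coll(\lambda,<j(\kappa))$ of $M$.

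The second factor is $\lambda$-closed. We can therefore choose, for $\alpha<\lambda$, a condition $(p_\alpha,q_\alpha)$ and an ordinal $\zeta_\alpha<j(\mu)$ such that the $q_\alpha$ are decreasing and $(p_\alpha,q_\alpha)$ forces $(j(\alpha),\zeta_\alpha)$ to be below $(\delta,0)$ in $\dot{U}$. There are an unbounded $I\subseteq\lambda$, a condition $p$, and $k<\omega$ such that $p_\alpha=p$ and $\zeta_\alpha<j(\kappa^{+k})$ for all $\alpha\in I$.

If $\alpha<\beta$ are in $I$, then $(p,q_\beta)$ forces $(j(\alpha),\zeta_\alpha)$ to be below $(j(\beta),\zeta_\beta)$. By elementarity, there are $\rho<\kappa$, $r\in\mathbb{L}_\rho$, and $\zeta,\xi<\kappa^{+k}$ such that
\[ r\Vdash``(\alpha,\zeta)<_{\dot{U}_\rho}(\beta,\xi)". \]
For each pair $(\rho,r)$, the displayed relation is an order on $I\times\kappa^{+k}$, and these $\kappa$ orders form a narrow system. A cofinal branch through the order indexed by $(\rho,r)$ is forced by $r$ to generate a cofinal branch through $\dot{U}_\rho$. This is a contradiction.
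\end{proof}

\begin{theorem}
\label{alephomega}
Suppose that there are infinitely many supercompact cardinals. Then there is a forcing extension in which $\aleph_{\omega+1}$ has the tree property, $\CP(\mathcal{D})$ fails for a coherent $\omega$-covering matrix $\mathcal{D}$ for $\aleph_{\omega+1}$, and hence $\NSP(\aleph_{\omega+1})$ fails.
\end{theorem}

\begin{proof}
After the preparation of \cite{laver}, we may fix $\kappa_n$, $\lambda$, and $\mathbb{M}$ as in Lemma \ref{nsp}. Let $V$ denote an extension by $\mathbb{M}$. Define $\mathbb{Q}=\mathbb{Q}(\lambda)$ in $V$, and let $G*H$ be $\mathbb{Q}*\dot{\mathbb{T}}_0$-generic over $V$. By Propositions \ref{directed} and \ref{dense} and Lemma \ref{nsp}, the hypotheses of Lemma \ref{rho} hold in $V[G*H]$ with $\kappa=\kappa_0$. So there are $\rho<\kappa_0$ and an $\mathbb{L}_\rho$-generic filter $K$ over $V[G*H]$ such that $\lambda$ has the tree property in $V[G*H][K]$.

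The poset $\mathbb{L}_\rho$ lies in $V$ and has size $\kappa_0<\lambda$, and $K\times H$ is $\mathbb{L}_\rho\times\mathbb{T}_0$-generic over $V[G]$. We claim that $V[G][K]$ is the desired model. There, $\kappa_0=\omega_2$ and $\lambda=\aleph_{\omega+1}$. Every $\lambda$-tree in $V[G][K]$ has a cofinal branch in $V[G][K][H]$. By Corollary \ref{trees}, applied with $\lambda$ in the role of $\kappa$, this branch is in $V[G][K]$.

Finally, since $|\mathbb{L}_\rho|<\lambda$, every unbounded subset of $\lambda$ in $V[G][K]$ has an unbounded subset in $V[G]$. By Lemma \ref{fails}, $\CP(\mathcal{D})$ therefore still fails in $V[G][K]$. By Proposition \ref{systems}, so does $\NSP(\lambda)$.
\end{proof}

The diagram below summarizes what we have shown at $\omega_2$. Here $\mathrm{TP}$ and $\mathrm{ITP}$ are the tree property and the super tree property. $\CP_{\mathrm{coh}}$ asserts $\CP(\mathcal{D})$ for all coherent $\omega$-covering matrices $\mathcal{D}$ for $\omega_2$, and $\CP_{\mathrm{cl}}$ asserts it for those that are also closed. The plain arrows are provable in ZFC, and the crossed ones fail in the model of Theorem \ref{omega2} with $\lambda=\omega_2$.

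\[
\begin{tikzpicture}[x=3.4cm, y=1.8cm]
\node (itp) at (0,2) {$\mathrm{ITP}(\omega_2)$};
\node (tp) at (0,1) {$\mathrm{TP}(\omega_2)$};
\node (cnsp) at (1.4,2) {$\cNSP(\omega_2,\omega_2)$};
\node (nsp) at (2.4,2) {$\NSP(\omega_2)$};
\node (coh) at (1.9,1) {$\CP_{\mathrm{coh}}$};
\node (cl) at (0.95,0) {$\CP_{\mathrm{cl}}$};
\path
(itp) edge [->] (tp)
(tp) edge [->] (cl)
(cnsp) edge [->] (coh)
(nsp) edge [->] (coh)
(coh) edge [->, bend left=12] (cl)
(cl) edge [->, bend left=12] node[strike out, draw, -, sloped]{} (coh)
(itp) edge [->] node[strike out, draw, -]{} (cnsp)
(itp) edge [->] node[strike out, draw, -]{} (coh);
\end{tikzpicture}
\]

\end{document}
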